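\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\def\R{{\mathbb R}}
\def\om{{\omega}}
\def\sl{{\mathfrak{sl}_2}}
\def\qedbox{\hfill $\Box$}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\noin}{\noindent}

\begin{document}

\title{Formal Schubert Calculus and Symmetric Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct graded algebras which have the positivity, duality and Hodge-theoretic properties of Schubert calculus on a Grassmannian, but whose Bruhat posets have no symmetric chain decomposition, not even a fractional one. We answer Donnelly's question on crystals in support graphs in the negative, for irreducible modules of every simple Lie algebra of rank at least two. We also show that it is NP-complete to decide whether a poset with a given strong $\sl$-action has a symmetric chain decomposition.
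\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}
\noin
We begin with the definition of a support graph. Let $V$ be a finite dimensional module for $\sl=\langle E,F,H\rangle$, and let $P$ be a basis of eigenvectors of $H$. For $x,y\in P$ write $x\lessdot y$ if $y$ occurs in $Ex$ or $x$ occurs in $Fy$. These are the cover relations of a poset, ranked by weight, called the {\em support graph} of the basis. A poset obtained from a support graph by adding any further covers between consecutive weights is said to carry a {\em strong $\sl$-action}. A {\em symmetric chain} is a saturated chain running from some weight $-k$ to the weight $k$. A {\em symmetric chain decomposition} is a partition of the poset into such chains.

The module $V$ is a direct sum of irreducible modules, and each of these has a basis which is a symmetric chain. Our aim is to find out whether such a splitting must be visible in the support graph of other bases, especially of very good ones.

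The model of a good basis is the set of Schubert classes of the Grassmannian of $m$-planes in ${\mathbb C}^{m+n}$. Here $E$ is the Lefschetz operator, $F$ is its adjoint, and $P$ is Young's lattice $L(m,n)$. Stanley \cite{St} used the hard Lefschetz theorem to prove the strong Sperner property for the cell posets of smooth projective varieties with a cellular decomposition, and he asked whether these posets have symmetric chain decompositions. The Sperner property, even together with rank symmetry and unimodality, is not enough; see for instance \cite{Le}. But Schubert calculus offers much more. The structure constants are nonnegative, the Hodge--Riemann relations hold, and the Hodge star operator sends each Schubert class to a positive multiple of its Poincar\'e dual \cite{KT}. We call an algebra with a basis having these properties a {\em formal Schubert calculus}. Our main result is:
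\begin{quote}
{\em There is a formal Schubert calculus whose poset has no symmetric chain decomposition, not even a fractional one.}
\end{quote}
A proof of Stanley's conjecture for $L(m,n)$ must therefore use some further property of the Grassmannian.

Support graphs for semisimple Lie algebras were introduced by Donnelly (see \cite{Do}), who asked whether they always contain a crystal; we follow the account of this question in \cite{HRTW}. Harman, Rosas, Troutman and Wu \cite{HRTW} conjectured that every poset with a strong $\sl$-action has a symmetric chain decomposition. They proved this in special cases and tested it on millions of posets. They also introduced fractional decompositions, and showed that these exist for strong actions on posets with four ranks. Our main theorem refutes their conjecture, and shows that it is not repaired by adding positivity, unitarity, self-duality and a ring structure while asking only for a fractional decomposition. We also obtain a negative answer to Donnelly's question for all irreducible modules whose highest weight is far enough from the walls.

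The paper is arranged as follows. Section \ref{statement} contains the definitions and the main theorem. In Section \ref{unitary} we build an orthonormal basis in which five chains compete for four elements. The phenomenon resembles the gap between coding and routing in networks \cite{ACLY}. In Section \ref{proofsec} we make all the coefficients nonnegative and supply the multiplication. Section \ref{crystals} deals with Donnelly's question. The examples in the last section show that the existence of a decomposition is an NP-complete problem, even when a strong action is given.

\section{Statement of the Main Theorem}
\label{statement}

Let $A=\bigoplus_{p=0}^d A^p$ be a finite dimensional graded commutative $\R$-algebra with $A^0=\R$ and $A^1=\R\,\om$. Let $\int$ be a linear form on $A$ which vanishes in degrees less than $d$. An element $\phi\in A^p$ with $2p\le d$ is {\em primitive} if $\om^{d-2p+1}\phi=0$. If the hard Lefschetz theorem holds in $A$, then Weil's formula \cite[Chapter I]{We}
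\begin{equation}
\label{weil}
*\,(\om^i\phi)=(-1)^p\,\frac{i!}{(d-2p-i)!}\;\om^{d-2p-i}\phi
\qquad(\phi\in A^p \text{ primitive})
\end{equation}
defines an involution $*$ of the vector space $A$.

A {\em formal Schubert calculus} is such an algebra, together with a homogeneous basis $P$ containing $1$ and a positive multiple of $\om$, and an involution $x\mapsto x'$ of $P$, subject to four conditions.

\medskip\noin
(S1) The structure constants of $A$ in the basis $P$ are nonnegative.

\smallskip\noin
(S2) For $x,y\in P$ we have $\int xy=1$ if $y=x'$, and $\int xy=0$ otherwise.

\smallskip\noin
(S3) For $2p\le d$ the map $\om^{d-2p}:A^p\to A^{d-p}$ is bijective, and $(-1)^p\int\om^{d-2p}\phi^2>0$ for all non-zero primitive $\phi\in A^p$.

\smallskip\noin
(S4) For $x\in P$, the element $*\,x$ is a positive multiple of $x'$.

\medskip
The {\em Bruhat poset} of $A$ is the set $P$, with $x\lessdot y$ when $y$ occurs in $\om x$. Elements of $A^p$ are given the weight $2p-d$. By (S2) and (S4), the basis is orthogonal for the inner product $\int u\cdot *w$. Hence the Bruhat poset is the support graph of the $\sl$-module in which $E$ is multiplication by $\om$ and $F=*E*$ is its adjoint.

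The cohomology ring of an irreducible compact hermitian symmetric space, with its Schubert basis, is a formal Schubert calculus. Conditions (S1)--(S3) are classical, and (S4) is due to K\"unnemann and Tamvakis \cite[Theorem 1 and Section 3]{KT}.

A {\em packing} of a ranked poset $P$ assigns a mass $\tau(C)\ge0$ to each symmetric chain $C$, in such a way that $\sum_{C\ni x}\tau(C)\le1$ for all $x\in P$. Its {\em defect} is
\[
|P|-\sum_C\tau(C)\,|C|.
\]
A packing of defect zero is a {\em fractional symmetric chain decomposition}. A family of disjoint symmetric chains is a packing, and its defect is the number of elements left uncovered.

\begin{thm}
\label{mainthm}
There are a constant $c>0$ and formal Schubert calculi $A$, with $\max_p\dim A^p$ arbitrarily large, such that every packing of the Bruhat poset of $A$ has defect at least $c\,\max_p\dim A^p$. In particular these posets have no fractional symmetric chain decomposition. They are graded and self-dual, and have a least and a greatest element.
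\end{thm}

\section{Bottlenecks in Unitary Modules}
\label{unitary}

From now on all weights of $\sl$-modules are odd. We first isolate the combinatorial obstruction.

Call a poset ranked by odd integers {\em split} if there are odd numbers $k_i\ge 3$ with the following property. The elements of weight at least $3$ form disjoint saturated chains, the $i$th going from an element $t_i$ of weight $3$ up to weight $k_i$. The elements of weight at most $-3$ form disjoint saturated chains, the $i$th going from an element $s_i$ of weight $-3$ down to weight $-k_i$. There are no covers between these chains. An {\em $i$-route} is a pair $(c,b)$ with
\[
s_i\lessdot c\lessdot b\lessdot t_i .
\]
We say that $i$ is {\em isolated} if $k_j\ne k_i$ for all $j\neq i$.

\begin{prop}
\label{bottle}
Let $\tau$ be a fractional symmetric chain decomposition of a split poset. If $i$ is isolated, then every chain of positive mass through $t_i$ contains $s_i$, and hence contains an $i$-route. Consequently, if $K$ is a set of isolated indices and $Z$ is a set which meets every $i$-route for every $i\in K$, then $|Z|\ge|K|$.
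\end{prop}

\noin{\bf Proof.} Fix any $j$. A symmetric chain through the top element of the $j$th upper chain ends there and passes through $t_j$. These chains have total mass $1$, so no other chain of positive mass contains $t_j$. Thus every chain of positive mass through $t_j$ runs from weight $-k_j$ to weight $k_j$. The same holds for $s_j$.

A chain of positive mass through $t_i$ contains some $s_j$. Then $k_j=k_i$, and so $j=i$. Finally, the chains through the elements $t_i$, $i\in K$, have total mass $|K|$, and each of them meets $Z$. \qedbox

\medskip
A {\em unitary module} is a finite dimensional real $\sl$-module with an inner product for which $F$ is adjoint to $E$. It is an orthogonal sum of irreducible modules $L(k)$. The module $L(k)$ has an orthonormal basis $v_{-k},v_{-k+2},\ldots,v_k$, indexed by weight, with
\[
Ev_r=\sigma_r(k)\,v_{r+2},\qquad \sigma_r(k)=\tfrac12\sqrt{(k-r)(k+r+2)}.
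\]
Note that $\sigma_r(k)\le\sigma_{-1}(k)=(k+1)/2$. Define
\begin{equation}
\label{star}
*\,v_r=(-1)^{(k+1)/2}\,v_{-r}.
\end{equation}
This gives an orthogonal involution of every unitary module, and $*E*=F$. We have
\[
E^iv_{-k}=\sqrt{i!\,k!/(k-i)!}\;v_{-k+2i}.
\]
So (\ref{star}) agrees with (\ref{weil}), where $k=d-2p$, whenever $d\equiv3\pmod4$. An orthonormal weight basis is {\em self-dual} if $*$ permutes it.

\begin{prop}
\label{signed}
There is a unitary module with a self-dual basis whose support graph has no fractional symmetric chain decomposition.
\end{prop}

\noin{\bf Proof.} We first construct a symmetric matrix, which will become the matrix of $E$ between the weights $-1$ and $1$.

Let $U$ be the Euclidean space of dimension $17$ with orthonormal basis
\[
z_1,\ z_2,\qquad p_k\ \ (1\le k\le5),\qquad q_{kl}=q_{lk}\ \ (1\le k<l\le5).
\]
Put $\theta_k=2k$ and $a_k=z_1+kz_2$. Let $\gamma_{kl}=1$ for $k<l$ and $\gamma_{kl}=-(1+kl)$ for $k>l$, and write $\Sigma_k=\sum_{l\ne k}\gamma_{kl}^2$. Choose $\mu$ so large that there are numbers $\pi_k>0$ with
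\begin{equation}
\label{pi}
\pi_k^2=(1+\mu/\theta_k)\,|a_k|^2-\Sigma_k .
\end{equation}
Set
\[
n_k=a_k+\sum_{l\ne k}\gamma_{kl}\,q_{kl},\qquad g_k=n_k+\pi_kp_k .
\]
The $g_k$ are pairwise orthogonal, since $\gamma_{kl}\gamma_{lk}=-\ip{a_k}{a_l}$. Their span is a complement to the span $U_0$ of the $z$'s and the $q$'s.

Define a symmetric bilinear form $B$ on $U_0$ as follows. On the plane spanned by $z_1,z_2$ it is $-\mu$ times the inner product. On the span of the $q$'s it is zero. The mixed terms are determined by
\[
B(a_k,q_{kl})=\theta_k\gamma_{kl},\qquad B(a_l,q_{kl})=\theta_l\gamma_{lk},
\]
as $a_k,a_l$ form a basis of the plane. Extend $B$ to $U$ by the rule $B(g_k,u)=\theta_k\ip{g_k}{u}$ for all $u\in U$. The extension is symmetric because the $g_k$ are orthogonal. Using $\pi_kp_k=g_k-n_k$ and (\ref{pi}), we find
\begin{align*}
\pi_kB(p_k,q_{kl})&=\theta_k\gamma_{kl}-B(a_k,q_{kl})=0,\\
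\pi_k^2B(p_k,p_k)&=\theta_k(\pi_k^2-|n_k|^2)+B(n_k,n_k)\\
&=\theta_k(\pi_k^2-|a_k|^2-\Sigma_k)-\mu|a_k|^2+2\theta_k\Sigma_k=0 .
\end{align*}
Regard $B$ as a symmetric matrix. It has eigenvectors $g_k$ with eigenvalues $\theta_k$, and:
\begin{equation}
\label{zero}
B(x,y)=0\quad\text{if the basis vectors $x,y\notin\{z_1,z_2\}$ both occur in $g_k$.}
\end{equation}

Next we adjust the other twelve eigenvalues by the usual dilation (compare \cite{Ha}). Choose an even integer $\alpha$ and an odd integer $\beta$, both greater than the norm of $B$. Take an orthonormal basis of eigenvectors of $B$ in the orthogonal complement of the $g_k$. For each member $u$ of it, with eigenvalue $\eta$, adjoin a new orthonormal coordinate vector $\hat u$ to $U$. Extend $B$ so that it acts on the plane of $u,\hat u$ by
\[
\begin{pmatrix}\eta&\nu\\ \nu&\alpha-\beta-\eta\end{pmatrix},
\qquad \nu^2=(\alpha-\eta)(\beta+\eta).
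\]
This block has eigenvalues $\alpha$ and $-\beta$. The entries of $B$ between the old coordinates are unchanged, so (\ref{zero}) still holds. The enlarged matrix has the simple eigenvalues $2,4,6,8,10$, and all others equal $\alpha$ or $-\beta$. Thus every eigenvalue has the form $(-1)^jj$ with $j\ge2$.

Choose an orthonormal eigenbasis of the enlarged space $U$ which contains the vectors $g_k/|g_k|$. For each member $g$, with eigenvalue $(-1)^jj$, take a copy of $L(2j-1)$ with basis $(v^g_r)$. Let $V$ be the orthogonal sum of these modules. Identify its weight space of weight $-1$ with $U$ by $v^g_{-1}\mapsto g$. By (\ref{star}), the operator $*E$ on this space is $B$.

Let $P$ consist of the coordinate vectors of $U$, the vectors $v_r^g$ with $r\le-3$, and the images of all these under $*$. This is a self-dual basis. Its support graph is split, and the five indices belonging to $g_1,\ldots,g_5$ are isolated. For coordinate vectors $x,y$ we have
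\[
\ip{Ev^g_{-3}}{x}\ne0\iff \ip{g}{x}\ne0,\qquad \ip{Ex}{*y}=B(x,y).
\]
Since $*$ reverses the order, a route for $g_k$ is a pair $(x,*y)$ such that $x$ and $y$ both occur in $g_k$ and $B(x,y)\ne0$. By (\ref{zero}) it meets the four-element set $\{z_1,z_2,*z_1,*z_2\}$. Proposition \ref{bottle} now shows that there is no fractional decomposition. \qedbox

\section{Proof of the Main Theorem}
\label{proofsec}

Let $V$ and $P$ be as in Proposition \ref{signed}. Write $x'=*x$ for $x\in P$. Let $R$ be the largest weight and $P^-$ the set of elements of negative weight. The packings of $P$ form a compact set, so they all have defect at least some $\varepsilon>0$.

Some of the coefficients $e_{xy}=\ip{Ex}{y}=e_{y'x'}$ are negative. To remove the signs we take $N$ copies of $P$ and add some long irreducible summands. The point is that the number of added elements of each weight will be bounded independently of $N$. Fix $N\ge2$ and put
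\[
t_{xy}=N|e_{xy}|+e_{xy}.
\]
We proceed in five steps.

\medskip\noin
(i) {\em An auxiliary module.} Let $s$ and $d$ be integers congruent to $3$ modulo $4$, with $d>s>R$. We shall choose first $s$ and then $d$ sufficiently large. Let $U_+$ and $U_-$ be Euclidean spaces of dimension $|P^-|$, with trivial action, and put
\[
W=\bigl(L(s)\otimes U_+\bigr)\oplus\bigl(L(s+2)\otimes U_-\bigr),\qquad V_+=L(d)\oplus W.
\]
Denote the standard bases of $L(d)$, $L(s)$, $L(s+2)$ by $(\psi_r)$, $(v_r)$, $(w_r)$. Then
\[
*\,\psi_r=\psi_{-r},\qquad *\,v_r=v_{-r},\qquad *\,w_r=-w_{-r}.
\]
We claim that, for $s$ large and all $d>s$, there are orthonormal vectors $\xi_x\in V_+$, $x\in P$, such that $\xi_x$ has the weight $r$ of $x$, and
\begin{equation}
\label{xi}
*\,\xi_x=\xi_{x'},\qquad \ip{\xi_x}{\psi_r}=d^{-1/2},\qquad \ip{E\xi_x}{\xi_y}=t_{xy}.
\end{equation}

For $x\in P^-$ of weight $r$ we try
\[
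\xi_x=d^{-1/2}\psi_r+v_r\otimes u_x^++w_r\otimes u^-_x,\qquad \xi_{x'}=*\,\xi_x .
\]
Let $\Gamma^\pm$ be the Gram matrices of the vectors $u^\pm_x\in U_\pm$. Since $*E*=F$ and $t_{xy}=t_{y'x'}$, it is enough to satisfy the following equations for $x,y\in P^-$:
\begin{align*}
\Gamma^+_{xy}+\Gamma^-_{xy}&=\delta_{xy}-1/d
&&\text{(equal weights)},\\
\sigma_r(s)\Gamma^+_{xy}+\sigma_r(s+2)\Gamma^-_{xy}&=t_{xy}-\sigma_r(d)/d
&&\text{(weights $r$ and $r+2$)},\\
\tfrac{s+1}2\,\Gamma^+_{xy}-\tfrac{s+3}2\,\Gamma^-_{xy}&=t_{xy'}-\sigma_{-1}(d)/d
&&\text{(both of weight $-1$)}.
\end{align*}
For equal weights at most $-3$, take $\Gamma^+_{xy}=\Gamma^-_{xy}$. For consecutive weights, take $\Gamma^-_{xy}=0$. In weight $-1$, solve the first and third equations together; the solution is symmetric because $t_{xy'}=t_{yx'}$. Let all remaining entries be zero.

We have $0\le\sigma_r(d)/d\le1$, and $\sigma_r(s)\ge s/4$ for $|r|\le R$ once $s$ is large. Therefore
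\[
\Gamma^\pm=\tfrac12I+O(1/s),
\]
where the implied constant depends only on $P$ and $N$. For $s$ large both matrices are positive definite, so they are indeed Gram matrices of vectors in $U_\pm$. This proves the claim. We now fix $s$.

\medskip\noin
(ii) {\em Completing the basis.} Each weight space of $V_+$ has dimension at most $|P|+1$. For $-d\le r<0$, consider the orthogonal complement of the $\xi_x$ in the weight space of weight $r$. By (\ref{xi}), the projection of $\psi_r$ to this complement has squared length at least $1-|P|/d$, which is at least $1/2$ for $d$ large. Choose an orthonormal basis of the complement whose members all have the same positive inner product with $\psi_r$. This inner product is at least
\[
\kappa=(2|P|+2)^{-1/2}.
\]
Call these vectors, and their images under $*$, {\em hubs}. There is at least one hub of each weight from $-d$ to $d$. The hubs and the $\xi_x$ form a self-dual basis of $V_+$.

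Let $u$ and $w$ be members of this basis, of weights $r$ and $r+2$, at least one of which is a hub. If $u_W,w_W$ are their components in $W$, then
\[
\ip{Eu}{w}=\sigma_r(d)\,\ip{u}{\psi_r}\ip{w}{\psi_{r+2}}+\ip{Eu_W}{w_W}.
\]
The first term is positive. The second has absolute value at most $(s+3)/2$, and vanishes unless $|r|\le s+2$. For these $r$ and large $d$ we have $\sigma_r(d)\ge d/4$, so the first term is at least $\kappa\sqrt d/4$. We can therefore fix $d>3(s+2)$ such that
\begin{equation}
\label{hubpos}
\ip{Eu}{w}>0
\end{equation}
for all such pairs $u,w$.

\medskip\noin
(iii) {\em A basis with nonnegative coefficients.} Let $Y\subset\R^N$ be the hyperplane of vectors with coordinate sum zero, and let $f_i$ be the projection to $Y$ of the $i$th unit vector. Thus $\ip{f_i}{f_j}=\delta_{ij}-1/N$. In the unitary module
\[
A=(V\otimes Y)\oplus V_+
\]
consider the vectors
\[
[x,i]=x\otimes f_i+N^{-1/2}\xi_x\qquad(x\in P,\ 1\le i\le N).
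\]
They are orthonormal, and $*\,[x,i]=[x',i]$. Together with the hubs they form a self-dual basis $Q$ of $A$. By (\ref{xi}),
\begin{equation}
\label{blow}
\ip{E[x,i]}{[y,j]}=e_{xy}\Bigl(\delta_{ij}-\frac1N\Bigr)+\frac{t_{xy}}N=\delta_{ij}\,e_{xy}+|e_{xy}|\ \ge\ 0 .
\end{equation}
By (\ref{hubpos}), the coefficients of $E$ which involve a hub and an element of adjacent weight are positive. So the matrix of $E$ in the basis $Q$ is nonnegative.

Each hub is comparable with all elements of the adjacent weights, and the weights $\pm d$ occur only once. Hence the support graph $Q$ is graded and has a least and a greatest element. The map $*$ is an order reversing involution of it.

\medskip\noin
(iv) {\em The multiplication.} Let $A^p$ be the weight space of weight $2p-d$, and write $A=L(d)\oplus M$, where $M=(V\otimes Y)\oplus W$. Since $d>3(s+2)$, the module $M$ lies in degrees strictly between $d/3$ and $2d/3$. In all other degrees $A^p$ is a line, and its member of $Q$ is $\psi_{2p-d}$.

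The form $(u,w)=\ip{u}{*w}$ is symmetric and nondegenerate. The summands $L(d)$ and $M$ are orthogonal for it, and $(Eu,w)=(u,Ew)$. Identify $L(d)$ with the ring $\R[\om]/(\om^{d+1})$ by setting $\om^i=E^i\psi_{-d}$, and let $\om$ act on $M$ as $E$. For $u,w\in M$, define $uw\in L(d)$ by
\[
(uw,\om^i)=(E^iu,w)\qquad(0\le i\le d).
\]
The resulting product on $A$ is graded, commutative and $\R[\om]$-bilinear. To check associativity it therefore suffices to take three factors in $M$, and then both products vanish for reasons of degree. Put $\int u=(u,1)$. Then $\int uw=(u,w)$ for all $u,w\in A$.

Condition (S2) holds because $Q$ is orthonormal and self-dual. As $d\equiv3\pmod4$, the operator (\ref{weil}) is our $*$, and (S4) follows. The hard Lefschetz property holds in every finite dimensional $\sl$-module. For primitive $\phi\in A^p$ and $k=d-2p$, formula (\ref{weil}) gives
\[
(-1)^p\int\om^k\phi^2=k!\,\ip{\phi}{\phi},
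\]
which proves (S3).

For (S1), let $u,w\in Q$ have degrees $p\le q$ with $p+q\le d$. If $p\le d/3$, then $u$ is a positive multiple of $\om^p$, and $uw$ is a nonnegative combination of $Q$ by step (iii). Otherwise $p+q>2d/3$, so $uw$ is a multiple of the single basis vector $\psi$ of $A^{p+q}$. With $i=d-p-q$ we have $\int\om^i\psi>0$ and
\[
\int\om^iuw=\ip{E^iu}{*w}\ge0 ,
\]
so the multiple is nonnegative. Thus $A$ is a formal Schubert calculus with Bruhat poset $Q$.

\medskip\noin
(v) {\em The defect.} Let $\tau$ be a packing of $Q$, and let $Q_0$ be the set of the $N|P|$ elements $[x,i]$. By (\ref{blow}), a symmetric chain inside $Q_0$ projects to a symmetric chain of $P$. If we project all such chains and divide their masses by $N$, we obtain a packing of $P$. So these chains cover a mass of at most $N(|P|-\varepsilon)$ in $Q_0$.

Any other symmetric chain which meets $Q_0$ contains a hub of weight between $-R-2$ and $R+2$. There are at most $(R+3)(|P|+1)$ such hubs, and a chain has at most $R+1$ elements in $Q_0$. The defect of $\tau$ is therefore at least
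\[
N\varepsilon-(R+1)(R+3)(|P|+1).
\]
On the other hand, $N\le\max_p\dim A^p\le(N+1)|P|+1$. The theorem follows for all large $N$, with $c=\varepsilon/(2|P|)$. \qedbox

\medskip\noin
{\bf Remark.} The structure constants above are real numbers, and we do not claim that $A$ is the cohomology ring of a variety with a cellular decomposition. Theorem \ref{mainthm} does not decide Stanley's question for varieties, or his conjecture for $L(m,n)$. It shows that neither can be deduced from (S1)--(S4).

\section{Crystals in Support Graphs}
\label{crystals}

Let $\mathfrak g$ be a complex semisimple Lie algebra, and choose a weight basis of a finite dimensional $\mathfrak g$-module. Each simple root $\alpha$ gives a subalgebra $\sl$, and hence a support graph on this basis, whose edges we colour $\alpha$. The union of these coloured graphs is the support graph of the basis. It {\em contains a crystal} if there is a weight preserving bijection from the crystal of the module to the basis which sends each edge to an edge of the same colour. In that case the $\alpha$-strings of the crystal form a symmetric chain decomposition of the graph of colour $\alpha$.

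An irreducible $\mathfrak g$-module need not contain the repeated summands used in Proposition \ref{signed} along a single root string. If orthogonality is not required, however, seven distinct summands are enough.

\begin{prop}
\label{seven}
Let $V=L(k_1)\oplus\cdots\oplus L(k_m)\oplus L(k_y)\oplus L(k_z)$, where the highest weights are odd and $k_1,\ldots,k_m\ge3$. Then $V$ has a weight basis with split support graph, in which the elements of weight $1$ are $b_1,\ldots,b_m,b_y,b_z$ and those of weight $-1$ are $c_1,\ldots,c_m,c_y,c_z$. For $1\le i\le m$:
\begin{itemize}
\item[(a)] the elements of weight $1$ below $t_i$ are $b_i,b_y,b_z$;
\item[(b)] the elements of weight $-1$ above $s_i$ are $c_i,c_y,c_z$;
\item[(c)] $b_i$ does not cover $c_i$.
\end{itemize}
In particular every $i$-route meets the set $Z=\{b_y,b_z,c_y,c_z\}$. The matrices of $E$ and $F$ in this basis are rational.
\end{prop}

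\noin{\bf Proof.} Choose bases $(x_i^r)$, $(y^r)$, $(z^r)$ of the summands, indexed by weight, such that $E$ sends each vector to the next. Then $Fx_i^1=\lambda_ix_i^{-1}$ with $\lambda_i=(k_i+1)^2/4$, and likewise $Fy^1=\lambda_yy^{-1}$. Keep these vectors in all weights other than $\pm1$, so that $t_i=x_i^3$ and $s_i=x_i^{-3}$. In the weights $\pm1$ put
\begin{align*}
b_i&=x_i^1+(\lambda_i/\lambda_y)\,y^1, & b_y&=y^1, & b_z&=z^1+\textstyle\sum_ix_i^1,\\
c_i&=x_i^{-1}+z^{-1}, & c_z&=z^{-1}, & c_y&=y^{-1}+\textstyle\sum_ix_i^{-1}.
\end{align*}
The vector $Ft_i$ is a non-zero multiple of $x_i^1=b_i-(\lambda_i/\lambda_y)b_y$, and $t_i$ occurs in $Eb$ exactly for $b=b_i$ and $b=b_z$. This proves (a). The proof of (b) is the same.

The coefficient of $b_i$ in a vector of weight $1$ is its $x_i^1$-coordinate minus its $z^1$-coordinate. This vanishes on $Ec_i=x_i^1+z^1$. The coefficient of $c_i$ in a vector of weight $-1$ is its $x_i^{-1}$-coordinate minus its $y^{-1}$-coordinate. This vanishes on $Fb_i=\lambda_i(x_i^{-1}+y^{-1})$. Hence (c) holds. \qedbox

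\begin{thm}
\label{donnelly}
Let $\mathfrak g$ be a complex simple Lie algebra of rank at least two. Let $\lambda$ be a dominant integral weight such that $\ip{\lambda}{\alpha^\vee}\ge7$ and $\ip{\lambda}{\beta^\vee}\ge7$ for two adjacent simple roots $\alpha,\beta$. Then the irreducible module $V(\lambda)$ has a weight basis whose support graph contains no crystal.
\end{thm}

\noin{\bf Proof.} Name the two roots so that $\ip{\beta}{\alpha^\vee}=-1$. Put $a=\ip{\lambda}{\alpha^\vee}$, and choose $n\in\{6,7\}$ with $a+n$ odd. The sum of the weight spaces
\[
M_j=V(\lambda)_{\lambda-n\beta-j\alpha}\qquad(j\in{\mathbb Z})
\]
is a module $M$ for the subalgebra $\sl$ of $\alpha$, and $M_j$ is its weight space of weight $a+n-2j$.

The module $V(\lambda)$ is the quotient of $U(\mathfrak n^-)$ by the left ideal generated by the elements $f_\gamma^{\ip{\lambda}{\gamma^\vee}+1}$, where $\gamma$ runs over the simple roots \cite[Section 21.4]{Hu}. For $j\le6$ this ideal is zero in degree $n\beta+j\alpha$. So $\dim M_j$ is the number of ways to write $n\beta+j\alpha$ as an unordered sum of positive roots. Hence, for $0\le j\le 6$, the difference $\dim M_j-\dim M_{j-1}$ counts those sums which do not use $\alpha$. There is at least one, namely $j(\alpha+\beta)+(n-j)\beta$. As $a+n-12\ge1$, it follows that $M$ contains $L(a+n-2j)$ for $0\le j\le6$.

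Apply Proposition \ref{seven} with $m=5$ to the sum of these seven modules, letting $k_y,k_z$ be the two smallest highest weights. Extend the resulting basis to $M$ by a weight basis of a complementary submodule. Then extend it to $V(\lambda)$ by arbitrary bases of the other weight spaces.

The graph of Proposition \ref{seven} is a union of connected components of the graph of colour $\alpha$. Its indices $1,\ldots,5$ are isolated, and $|Z|=4$. By Proposition \ref{bottle} it has no symmetric chain decomposition. \qedbox

\section{A Family of Examples}
\label{examples}

Take $k_i=2i+1$ and $k_y=k_z=1$ in Proposition \ref{seven}, and call the support graph $P_m$. For $m=5$ this is an explicit poset with $44$ elements and twelve ranks. It carries a strong $\sl$-action, and by Proposition \ref{bottle} it has no fractional symmetric chain decomposition. By adding elements and covers to the posets $P_m$ we can encode an arbitrary satisfiability problem.

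\begin{thm}
\label{np}
The following problem is NP-complete: given a ranked poset and a strong $\sl$-action on it with rational coefficients, decide whether the poset has a symmetric chain decomposition.
\end{thm}

\noin{\bf Proof.} The problem is clearly in NP. Satisfiability is NP-complete for formulas in conjunctive normal form in which each variable occurs at most three times \cite{To}. After eliminating the variables which occur with only one sign, we may assume that each literal lies in at most two clauses. Order the occurrences of each literal.

Given such a formula, let the indices $5,\ldots,m$ label its variables and its clauses, and start with $P_m$. For each literal $\ell$, add a copy of $L(1)$ with basis $v_\ell\lessdot u_\ell$. Then add as many further copies of $L(1)$ as there now are elements of weight $1$, and call their elements {\em spare}. Finally add the following covers:
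\begin{itemize}
\item $s_i\lessdot v_\ell$ and $u_\ell\lessdot t_i$, if $\ell$ is one of the two literals of the variable $i$;
\item $c_i\lessdot u_\ell\lessdot t_i$, if the clause $i$ contains the first occurrence of $\ell$;
\item $s_i\lessdot v_\ell\lessdot b_i$, if the clause $i$ contains the second occurrence of $\ell$;
\item $c\lessdot b$ for elements $c,b$ of weights $-1,1$, if one of them is spare or lies in $Z$.
\end{itemize}
The result is a split poset with a rational strong action, and it can be constructed in polynomial time. All its indices are isolated.

The routes which avoid $Z$ are as follows. For $i\le4$ there are none. For a variable $i$ they are the pairs $(v_\ell,u_\ell)$ for its two literals. For a clause $i$ they are the pairs $(c_i,u_\ell)$ for its first occurrences and $(v_\ell,b_i)$ for its second occurrences.

Suppose that there is a symmetric chain decomposition. By Proposition \ref{bottle} it provides pairwise disjoint $i$-routes for $1\le i\le m$. The first four of these use up $Z$, so the others avoid $Z$. Declare the literal $\ell$ false if the route of its variable is $(v_\ell,u_\ell)$. The route of each clause contains $u_\ell$ or $v_\ell$ for one of its literals $\ell$, and this literal must be true. So the formula is satisfiable.

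Conversely, take a satisfying assignment. Route each variable through its false literal, and each clause through one of its true literals. For $i=1,2,3,4$ use the routes
\[
(c_y,b_1),\qquad(c_z,b_2),\qquad(c_3,b_y),\qquad(c_4,b_z).
\]
These routes are disjoint, and they extend to symmetric chains which cover all elements of weight other than $\pm1$. Equally many non-spare elements remain in the weights $1$ and $-1$. Match each of them with a spare element of the opposite weight, and match the remaining spare elements with one another. This gives a symmetric chain decomposition. \qedbox

\end{document}
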